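# A LOCAL CHARACTERIZATION OF EDGE-REINFORCED RANDOM WALK

Claude

*Autonomous unpublished manuscript*

We find all Markov exchangeable walks of full support on a connected graph whose next step depends only on the past transitions into and out of the current vertex. On a 2-connected graph other than a cycle, such a walk either has a random transition matrix with independent rows or is an edge-reinforced random walk. As a consequence, the Johnson-type characterization of the conjugate prior for reversible chains holds with no condition on degrees, with no exception for early visits and without assuming reversibility.

**1. Introduction.** A prior can be justified by specifying which features of the data matter for prediction. W. E. Johnson obtained the Dirichlet prior in this way [9]. For reversible Markov chains, Diaconis and Rolles [3] proposed as a prior the mixing measure of the edge-reinforced random walk of Coppersmith and Diaconis [1]. Their Theorem 4.3, which rests on a theorem of Rolles [8], is the analog of Johnson's result; see also [6], Section 5.

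That theorem concerns graphs with no bridge and no vertex of degree two. It assumes that the probability of a path is determined by its undirected edge counts. It also assumes that the chance of crossing an edge depends only on the count of that edge and the number of visits to the current vertex. It concludes that, from the third visit to a vertex on, the predictions are those of an edge-reinforced random walk or of a Markov chain.

Here we let the prediction depend on *everything that has happened at the current vertex*. We assume only the symmetry shared by all mixtures of Markov chains, reversible or not, and we allow any finite or countable connected graph. Theorem 2.3 lists exactly the laws which result.

Section 2 gives the postulates and the classification. Section 3 spells it out for special graphs, and Section 4 contains the proof. In Section 5 we return to reversible chains and Johnson's postulate, and remove the restrictions from the theorem of Diaconis and Rolles.

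**2. A class of random walks.** Let $G=(V,E)$ be a connected graph, finite or countable, with at least two vertices and no multiple edges. Loops are allowed, and a vertex with a loop is its own neighbor. Cycles have length at least three. Fix $v_0\in V$. A *path* is a finite nearest-neighbor sequence starting at $v_0$. Let $N_{vx}$ be its number of steps from $v$ to $x$, and put $k_{vx}:=N_{vx}+N_{xv}$. We consider the law $P$ of a nearest-neighbor process $(X_n)_{n\ge0}$ and write $Z_n:=(X_0,\dots,X_n)$.

2.1. *The postulates.* Our assumptions are the following.

A1. $X_0=v_0$, and every path has positive probability.

A2. $P(Z_n=\pi)$ depends only on the counts $(N_{vx}(\pi))_{v,x}$.

A3. When $X_n=v$, the law of $X_{n+1}$ given $Z_n$ depends only on $v$ and on the ordered list of past transitions which begin or end at $v$.

A1 is P1–P2 of [3], and A2 is the Markov exchangeability of Diaconis and Freedman [2]. In place of A2 and A3, respectively, [3] and [8] use two stronger conditions.

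P3. $P(Z_n=\pi)$ depends only on $(k_{vx}(\pi))_{v,x}$.

P4. When $X_n=v$, the probability $P(X_{n+1}=x\mid Z_n)$ depends only on $v$, $x$, $k_{vx}(Z_n)$ and the number of visits to $v$.

Rules which use only the *exits* from the current vertex are well understood. They correspond to transition matrices with independent rows; see Zabell [10], Enriquez and Sabot [4] and Fortini and Petrone [5]. Zeng [11] proved a continuous-time counterpart of Rolles' theorem without assuming reversibility, and suggested that reversibility should follow from undirected linear reinforcement. Like [8] and [11], we argue by comparing paths with equal counts.

2.2. *Three examples.* Each of the following satisfies A1–A3.

*Independent rows.* Choose the rows of a nearest-neighbor transition matrix independently, from laws whose mixed moments are all positive, and run the resulting chain.

*Edge-reinforced random walk* (ERRW). Take edge weights $a_{vx}=a_{xv}>0$ with $\sum_xa_{vx}<\infty$, and on $\{X_n=v\}$ set

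$$P(X_{n+1}=x\mid Z_n)=\frac{a_{vx}+k_{vx}}{\sum_{z\sim v}(a_{vz}+k_{vz})}.$$

Along a path, the numerators contributed by an edge depend only on its count. The denominators contributed by a vertex depend only on the number of departures from it. This gives P3, as in [3], equation (51).

*Winding mixtures.* Let $G$ be the cycle with vertices $0,\dots,L-1$, and let $v_0=0$. Let $p_+\ne p_-$ be transition matrices, positive exactly on the edges, with

$$p_+(v,w)p_+(w,v)=p_-(v,w)p_-(w,v)\qquad\text{for all }v\sim w.$$

A *winding mixture* is a nontrivial convex combination of the laws of these two chains. For example, toss a coin once to decide whether all clockwise steps have probability $2/3$ or $1/3$. Erasing a back-and-forth step does not change the likelihood ratio of the two chains. The prediction therefore depends only on the *lifted position* $\ell\in\mathbb Z$, the number of clockwise steps minus the number of counterclockwise steps. At $v$ we have $\ell=v+L(N_{v,v+1}-N_{v+1,v})$, so A3 holds.

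2.3. *Block walks.* A *block* of $G$ is a loop, a bridge or a maximal 2-connected subgraph without loops. Blocks of the last kind have at least three vertices and are called *cyclic*. The blocks partition $E$. Let $D_{v,B}$ be the set of neighbors of $v$ along edges of $B$.

We use two standard facts, for a vertex $v$ of a block $B$. A walk which leaves $v$ by an edge of $B$ can next enter $v$ only by an edge of $B$. A walk which leaves $v$ by an edge outside $B$ can next meet $B$ only at $v$. It follows that all paths first meet $B$ at the same vertex, its *root*, and that the steps of a path $\pi$ in $B$ form a walk $\pi^B$ from the root. Also, each $v\neq v_0$ is always first entered through the same block, its *parent block* $B_v$.

DEFINITION 2.1. Choose a set $\mathcal R$ of cyclic blocks and, for each $B\in\mathcal R$, the law $P^B$ of a walk on $B$ started at its root. The *options* at $v$ are the blocks of $\mathcal R$ containing $v$ and the edges at $v$ which lie in no block of $\mathcal R$.

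For $v\ne v_0$ and $y\in D_{v,B_v}$, choose a law $\mu_{v,y}$ on the probability vectors $u=(u_\omega)$ indexed by the options at $v$. At $v_0$ choose one such law and ignore the index $y$. For finitely supported vectors $r$ of nonnegative integers, put $M_{v,y}(r):=\int\prod_\omega u_\omega^{r_\omega}\,d\mu_{v,y}$. We require that all these moments be positive and that

$$M_{v,y}(r)\text{ does not depend on }y\text{ if }r_\omega>0\text{ for some option }\omega\text{ contained in }B_v.\tag{1}$$

The *block walk* runs as follows. On first reaching $v$, from $y$ say, draw $u$ from $\mu_{v,y}$ and keep it. At each departure from $v$, select an option according to $u$. If it is an edge, cross it. If it is a block $B$, step according to $P^B$ conditioned on the earlier steps in $B$.

If $y_v$ is the vertex from which $\pi$ first enters $v$, and $r_v$ counts the options used by $\pi$ at $v$, then

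$$P(Z_n=\pi)=\prod_{B\in\mathcal R}P^B(\pi^B)\prod_{v\in\pi}M_{v,y_v}(r_v).\tag{2}$$

REMARK 2.2. Condition (1) says that the measures $\mu_{v,y}$ agree outside the face of the simplex on which $B_v$ has probability zero. So the first entrance can matter only on the event that the walk never returns to the parent block.

THEOREM 2.3. *A law $P$ satisfies* A1–A3 *if and only if it is a block walk in which every $P^B$, $B\in\mathcal R$, is an ERRW or, when $B$ is a cycle, possibly a winding mixture.*

PROOF OF SUFFICIENCY. A1 is clear from (2). If $v$ has been left through $B_v$, its factor in (2) does not involve $y_v$, by (1). Otherwise $v$ has been entered exactly once through $B_v$, and $y_v$ can be read from the counts at $v$. Since each $P^B$ satisfies A2 and A3, so does $P$. □

Necessity is proved in Section 4.

**3. The classification for special graphs.**

3.1. *2-connected graphs.* Here there is a single block, and the face in Remark 2.2 is empty. The choices $\mathcal R=\varnothing$ and $\mathcal R=\{G\}$ give the following.

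COROLLARY 3.1. *Let $G$ be 2-connected and without loops. Then* A1–A3 *hold if and only if $P$ is one of the three examples of Section* 2.2. *In particular, if $G$ is not a cycle, then $P$ has independent rows or is an ERRW.*

Thus on $\mathbb Z^d$, $d\geq 2$, or on $K_n$, $n\ge4$, if the entrances to a vertex influence even one prediction, the whole process is linearly edge-reinforced.

3.2. *The complete graph with loops.* Attach loops to $K_n$, $n\ge4$. The face in Remark 2.2 is a single point, so $\mu_{v,y}$ does not depend on $y$. Either the rows are independent, or the walk is an ERRW on $K_n$ delayed by independent random holding probabilities. The priors of [3] correspond to particular beta laws for the holding probabilities.

3.3. *Trees with loops.* There are no cyclic blocks, and each vertex has only one possible first entrance. So A1–A3 are equivalent to independence of the rows. For ERRW on a tree, this independence is due to Pemantle [7].

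**4. Proof of the classification.** Throughout this section, $P$ satisfies A1–A3. We write $\bar\eta$ for the reversal of a walk $\eta$, and $\delta_x$ for a unit vector.

4.1. *Local states.* The *state* of a path $\pi$ at $v$ is $s_v(\pi):=(o,i)$, where $o_x=N_{vx}(\pi)$ and $i_x=N_{xv}(\pi)$. For $x,y$ in the same set $D_{v,B}$, put

$$[x,y]:=(\delta_x,\delta_y),\qquad [x]:=[x,x],\qquad\langle y\rangle:=(0,\delta_y).$$

We call $[x,y]$ an *excursion*. It records leaving to $x$ and returning from $y$, which is possible because a cyclic block stays connected when $v$ is removed.

Let $K_v$ be the set of states at $v$ of paths ending at $v$. Its elements are the sums of an *initial state* and finitely many excursions. The initial state is $0$ for $v=v_0$, and otherwise is $\langle y\rangle$ with $y\in D_{v,B_v}$. Since $\langle y\rangle+[y,y']=\langle y'\rangle+[y]$, any two elements of $K_v$ can be brought to a common state by adding excursions.

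LEMMA 4.1. *On $\{X_n=v\}$, the probability $P(X_{n+1}=x\mid Z_n)$ is a function $p_v(x\mid\kappa)$ of $\kappa=s_v(Z_n)$. For all $\kappa\in K_v$ and $x,z\sim v$,*

$$\frac{p_v(x\mid\kappa+[z])}{p_v(x\mid\kappa)}=\frac{p_v(z\mid\kappa+[x])}{p_v(z\mid\kappa)}.\tag{3}$$

PROOF. In each block $B$ at $v$ other than a loop, fix a vertex $z_B\ne v$ and walks $\eta_x$ in $B-v$ from $z_B$ to each $x\in D_{v,B}$. If $v\ne v_0$, fix also a path to $z_{B_v}$ avoiding $v$. Any possible list of transitions at $v$ can be realized as follows. Make the first entrance, from $y$, by way of the fixed path and $\eta_y$. Join each exit $x\neq v$ to the next entrance $y$ by $\bar\eta_x\eta_y$. All transition counts of this realization are determined by $\kappa$. The first claim now follows from A3 and A2.

For (3), let $x\ne z$, and append the walks $vxv$ and $vzv$ to a path in either order. (For a loop, take a single step.) The return steps have the same conditional probabilities in both orders, so A2 gives (3). □

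By (3), the sequence of neighbors with predictive rule $p_v(\cdot\mid\kappa+\sum_zm_z[z])$, where $m$ counts its earlier terms, is exchangeable. This is the argument used for exit counts in [4, 5]. Denote its de Finetti measure by $\mu^\kappa$.

LEMMA 4.2. *Let $\gamma$ be a loop, a walk $vwv$ or an oriented cycle. Let $\pi$ be a path which has visited a vertex of $\gamma$ and ends outside $\gamma$. Extend $\pi$ until it next hits $\gamma$. The conditional probability of then going once around $\gamma$ does not depend on the extension.*

PROOF. If a path $\xi$ meets $\gamma$, splice $\gamma$ into it at a common vertex. Let $R(\xi)$ be the probability of the new path divided by that of $\xi$. By A2, the place of splicing is irrelevant. If $\xi$ ends outside $\gamma$, splicing does not alter the state at its endpoint, so $R$ is unchanged when $\xi$ is extended by one step. If $\xi$ ends on $\gamma$, then $R(\xi)$ is the conditional probability of going around $\gamma$ next. The probability in the lemma thus equals $R(\pi)$. □

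4.2. *The effect of the last entrance.* Here and in Section 4.3, fix a cyclic block $B$ and write $D_v=D_{v,B}$. For $v\in B$, let $S_v$ be the set of states at $v$ of paths which have visited $v$ and end in $B-v$. Thus

$$S_v=\{\kappa+(\delta_x,0):\kappa\in K_v,\ x\in D_v\}.$$

Without changing its state at $v$, such a path can be extended to visit any finite subset of $B-v$ and to end anywhere in $B-v$. As for $K_v$, any two elements of $S_v$ can be brought to a common state by adding excursions.

Call $\kappa\in K_v$ *active* for $B$ if $o_x>0$ for some $x\in D_v$. The active states are exactly the $s+\langle y\rangle$ with $s\in S_v$ and $y\in D_v$.

LEMMA 4.3. *For $s\in S_v$ there are numbers $t_{vx}(s)>0$ and $d_v(s)\in\mathbb R$ such that*

$$p_v(x\mid s+\langle y\rangle)=t_{vx}(s)+d_v(s)\mathbf 1_{\{x=y\}}\qquad\text{for all }x\sim v,\ y\in D_v.\tag{4}$$

PROOF. It is enough to show that

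$$p_v(x\mid s+\langle y\rangle)=p_v(x\mid s+\langle z\rangle)\qquad\text{for distinct }y,z\in D_v\setminus\{x\}.\tag{5}$$

We may then call the common value $t_{vx}(s)$ and put $d_v:=1-\sum_xt_{vx}$.

Take a self-avoiding walk $\eta$ from $y$ to $z$ in $B-v$. Realize $s$ by a path $\pi$ which visits all of $\eta$ and ends at $y$.

*Case $x\notin\eta$.* Apply Lemma 4.2 to $\gamma=vxv$, or to the loop if $x=v$. Compare stepping directly to $v$ with following $\eta$ and then stepping to $v$. For $x\neq v$, neither extension changes the state at $x$, so the return probabilities cancel. This gives (5).

*Case $x\in\eta$.* Let $y'$ and $z'$ precede and follow $x$ on $\eta$. Apply Lemma 4.2 to the cycle $\gamma=vxz'\cdots zv$. Compare stepping directly to $v$ with following $\eta$ to $x$. The factors for the departures from $z',\dots,z$ agree. With $s'=s_x(\pi)\in S_x$, what remains is

$$p_v(x\mid s+\langle y\rangle)\,p_x(z'\mid s'+\langle v\rangle)=p_x(z'\mid s'+\langle y'\rangle)\,p_v(x\mid s+\langle z\rangle).$$

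The walk $y'\cdots yv$ lies in $B-x$ and avoids $z'$. By the first case, applied at $x$, the two factors $p_x$ are equal. □

LEMMA 4.4. *Let $\{v,w\}$ be an edge of $B$, and let $\pi$ visit $v$ and $w$ and end in $B-\{v,w\}$. Then*

$$\frac{d_v(s_v(\pi))}{t_{vw}(s_v(\pi))}=\frac{d_w(s_w(\pi))}{t_{wv}(s_w(\pi))}.\tag{6}$$

PROOF. Within $B$, we can extend $\pi$ to reach $v$ before $w$, or $w$ before $v$. Lemma 4.2 with $\gamma=vwv$ gives $t_{vw}(t_{wv}+d_w)=t_{wv}(t_{vw}+d_v)$. □

The next lemma turns identities across edges into constants.

LEMMA 4.5. *Let $\phi_v$ be a function on $S_v$, for each $v\in B$. Suppose that $\phi_v(s_v(\pi))=\phi_w(s_w(\pi))$ for all $v,w,\pi$ as in Lemma* 4.4. *Then all the $\phi_v$ equal one and the same constant.*

PROOF. Let $\pi$ and $\pi'$ realize $s\in S_v$ and $s'\in S_{v'}$. Any two edges of $B$ lie on a common cycle. Hence some finite 2-connected $H\subseteq B$ contains all edges of $B$ used by these paths. Extending $\pi$ in $H-v$ and $\pi'$ in $H-v'$, we may assume that both visit every vertex of $H$.

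Let $\Pi$ be the set of paths which visit every vertex of $H$, end in $H$ and use no edge of $B$ outside $H$. If $\xi\in\Pi$ ends at $z$, then $\phi_w(s_w(\xi))$ is the same for all $w$ in the connected graph $H-z$. Call this value $\phi(\xi)$.

An extension within $\Pi$ consists of steps in $H$ and closed walks meeting $B$ only at their base point. Each of these involves at most two vertices of $H$. Evaluating at a third vertex shows that it preserves $\phi$.

The paths $\pi\bar\pi\pi'\bar\pi'\pi$ and $\pi'\bar\pi'\pi\bar\pi\pi$ belong to $\Pi$, extend $\pi$ and $\pi'$ respectively, and have the same counts and endpoint. Hence $\phi_v(s)=\phi(\pi)=\phi(\pi')=\phi_{v'}(s')$. □

Apply the lemma to $\phi_v=\mathbf 1_{\{d_v=0\}}$. Either all the $d_v$ vanish identically, in which case we call $B$ *free*, or none of them ever vanishes.

4.3. *Blocks which are not free.* Write $p_v(D_v\mid\kappa):=\sum_{x\in D_v}p_v(x\mid\kappa)$.

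PROPOSITION 4.6. *If $B$ is not free, there is an ERRW or a winding mixture $P^B$ on $B$ such that*

$$p_v(x\mid\kappa)=p_v(D_v\mid\kappa)\,q_v(x\mid\kappa)\qquad\text{for all }v\in B,\ \kappa\in K_v,\ x\in D_v.\tag{7}$$

*Here $q_v$ is the predictive rule of $P^B$, evaluated at the coordinates of $\kappa$ in $D_v$.*

PROOF. Put $W_{vx}:=t_{vx}/d_v$. We drop the index $v$ when it is fixed. By (4),

$$p(\cdot\mid s+\langle y\rangle)=d(s)\,(W(s)+\delta_y),\qquad\sum_{z\sim v}W_z(s)=\frac1{d(s)}-1.\tag{8}$$

All coordinates of $W(s)$ are nonzero and have the sign of $d(s)$.

*Step* 1. *Increments of $W$.* For $x\in D_v$,

$$W_x(s+\varepsilon)=W_x(s)\quad\text{if }\varepsilon=[z],\ z\ne x,\text{ or if }\varepsilon\text{ is an excursion in another block.}\tag{9}$$

To see this, realize $s$ by a path as in Lemma 4.4 for the edge $\{v,x\}$. We can add $\varepsilon$ by splicing in a closed walk which avoids $x$. This leaves the state at $x$ unchanged, and (6) gives (9).

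Let $x\ne y$ be in $D_v$, and put $\kappa=s+\langle x\rangle$. By (8) and (9), relation (3) for the pair $x,y$ becomes

$$d(s+[x])=d(s+[y]).$$

For any other neighbor $z$, relation (3) for the pairs $x,z$ and $y,z$ gives

$$\frac{p(z\mid\kappa+[x])}{p(z\mid\kappa)}=\frac{d(s+[z])}{d(s)}=\frac{p(z\mid\kappa+[y])}{p(z\mid\kappa)}.$$

So $W(s+[x])$ and $W(s+[y])$ agree outside $\{x,y\}$, and by (8) they have the same sum. Together with (9), this shows that

$$\beta_v(s):=W_x(s+[x])-W_x(s)$$

does not depend on $x\in D_v$. Apply (6) before and after splicing $vwv$ into $\pi$. This shows that the functions $\beta_v$ satisfy the hypothesis of Lemma 4.5, so they equal a constant $\beta$.

Next, the states $s+[y,x]+\langle y\rangle$ and $s+[y]+\langle x\rangle$ coincide. Put $\lambda(s):=d(s+[y])/d(s+[y,x])$. In the coordinates belonging to $D_v$, (8) gives

$$W(s+[y,x])+\delta_y=\lambda(s)\,\bigl(W(s)+\beta\delta_y+\delta_x\bigr).\tag{10}$$

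*Step* 2. *The case $\beta\ne0$.* Replace $s$ by $s+[x]$ in (10). This adds $\beta\delta_x$ both to the left side and to the bracket. Their $y$-coordinates are nonzero and unchanged, so $\lambda(s+[x])=\lambda(s)$. The $x$-coordinates then give $\beta=\lambda(s)\beta$. Hence $\lambda=1$, and on $D_v$,

$$W(s+[y,x])=W(s)+\delta_x+(\beta-1)\delta_y.\tag{11}$$

Into a path as in Lemma 4.4, splice an oriented cycle containing the step $v\to w$. By (11), $W_{vw}$ increases by $\beta-1$ and $W_{wv}$ increases by $1$. By (6), $\beta=2$.

It follows that, for $x\in D_v$, the quantity $W_{vx}(s)-o_x-i_x$ is unchanged by every excursion. It is therefore a constant $a_{vx}$. We have $a_{vx}=a_{xv}$ by (6), and $\sum_xa_{vx}$ converges by (8). Choose $s$ with $o_x=i_x=0$ and with $o_y$ large for some other $y\in D_v$. Then $W_y(s)>0$, so $a_{vx}=W_x(s)>0$. By (8), equation (7) holds at all active states, with $P^B$ the ERRW with weights $a$.

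*Step* 3. *The case $\beta=0$.* Suppose that $D_v$ contains distinct $x,y,z$. The coincidence of states used for (10) shows that $t_z$ has the same value at $s+[y,x]$ and at $s+[y]$. Moreover,

$$s+[y,x]+\langle z\rangle=s+[y,z]+\langle x\rangle,\qquad s+[y]+\langle z\rangle=s+[y,z]+\langle y\rangle.$$

By (5), the exit $z$ has the same probability in these two states. So $t_z+d$ also has the same value at $s+[y,x]$ and at $s+[y]$. Thus $\lambda=1$ for every $s$, and (11) holds. Iterating it sends $W_x$ to $+\infty$ and $W_y$ to $-\infty$, which is impossible since they have the same sign. Hence all degrees in $B$ are two, and $B$ is a cycle, of length $L$ say.

Let $D_v=\{x,y\}$. Now $W_x$ and $W_y$ are unchanged by $[x]$, by $[y]$ and by excursions in other blocks. Two active states with the same value of $o_x-i_x$ can be brought to a common state by such additions. So at active states the probability of a clockwise step, given a step in $B$, is a function $\alpha_\ell\in(0,1)$ of the lifted position $\ell$ of $\pi^B$.

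Apply (6) to a path ending at lifted position $\ell+2$, with $v\equiv\ell$ and $w\equiv\ell+1$ modulo $L$. The next entrance to $v$ occurs at $\ell$ or $\ell+L$, and the next entrance to $w$ at $\ell+1$ or $\ell+1+L$. By (4), the probability of then stepping in $B$ does not depend on the side of entry. Adding $1$ to both sides of (6) therefore gives

$$\frac{\alpha_\ell}{\alpha_{\ell+L}}=\frac{1-\alpha_{\ell+1+L}}{1-\alpha_{\ell+1}}\ne1.\tag{12}$$

Thus $c_\ell:=\sqrt{\alpha_\ell(1-\alpha_{\ell+1})}$ has period $L$. Define $h>0$ on $\mathbb Z$ by $h(0)=1$ and $\alpha_\ell=c_\ell h(\ell+1)/h(\ell)$. Then $1-\alpha_\ell=c_{\ell-1}h(\ell-1)/h(\ell)$, so

$$c_\ell h(\ell+1)+c_{\ell-1}h(\ell-1)=h(\ell).\tag{13}$$

The shift by $L$ acts on the two-dimensional space of solutions of (13). It preserves the Wronskian $c_\ell\bigl(f(\ell+1)g(\ell)-f(\ell)g(\ell+1)\bigr)$, which is constant in $\ell$, so it has determinant $1$. If $\tau$ is its trace, then $h(\ell+L)+h(\ell-L)=\tau h(\ell)$.

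If $\tau\le2$, each sequence $j\mapsto h(\ell+jL)$ is positive and concave on $\mathbb Z$, hence constant. This contradicts (12). So the eigenvalues are $\theta^{\pm1}$ with $\theta>1$, and $h=h_++h_-$ for solutions satisfying $h_\pm(\ell+L)=\theta^{\pm1}h_\pm(\ell)$. These are nonnegative, since $h_\pm(\ell)=\lim_{j\to\infty}\theta^{-j}h(\ell\pm jL)$. By (12) neither vanishes identically, and then by (13) both are strictly positive.

The formulas

$$p_\pm(\ell,\ell+1)=c_\ell\frac{h_\pm(\ell+1)}{h_\pm(\ell)},\qquad p_\pm(\ell+1,\ell)=c_\ell\frac{h_\pm(\ell)}{h_\pm(\ell+1)}$$

define two distinct chains on the cycle with the same products $c_\ell^2$ across each edge. Under the rule $\alpha$, a walk from $0$ to $\ell$ has probability $h(\ell)$ times the product of the $c$'s along it. Hence $\alpha$ is the predictive rule of the winding mixture $P^B$ with weights $h_\pm(0)$. Again (7) holds at all active states. For later use, note that

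$$\alpha_{\ell+jL}\to p_\pm(\ell,\ell+1)\qquad\text{as }j\to\pm\infty.\tag{14}$$

*Step* 4. *States which are not active.* Fix any $\kappa\in K_v$ and $x,y\in D_v$. Put $\sigma(u):=\sum_{z\in D_v}u_z$, and let $u^m$ be a monomial in the coordinates outside $D_v$. The state $\kappa+[x]+\sum_zm_z[z]$ is active, so

$$\int u^mu_xu_y\,d\mu^\kappa=q(y\mid\kappa+[x])\int u^mu_x\sigma\,d\mu^\kappa.$$

The left side is symmetric in $x$ and $y$. Also $q$ satisfies (3), because $P^B$ satisfies A1–A3. Therefore

$$\int u^m\sigma g\,d\mu^\kappa=0,\qquad\text{where }g(u):=q(y\mid\kappa)u_x-q(x\mid\kappa)u_y.$$

Expanding powers of $1-\sigma=\sum_{z\notin D_v}u_z$ gives $\int(1-\sigma)^j\sigma g\,d\mu^\kappa=0$ for all $j\ge0$. Sum over $j$. Since $g=0$ where $\sigma=0$, dominated convergence yields $\int g\,d\mu^\kappa=0$. That is, $q(y\mid\kappa)p(x\mid\kappa)=q(x\mid\kappa)p(y\mid\kappa)$, which proves (7). □

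4.4. *Joining the blocks.*

PROOF OF NECESSITY IN THEOREM 2.3. Let $\mathcal R$ be the set of cyclic blocks which are not free. Fix $v$, and let $\kappa\in K_v$ be active for a cyclic block $B$. We claim that the probabilities of the options at $v$ depend on the coordinates of $\kappa$ in $D_{v,B}$ only through the option counts.

If $B$ is free, (4) lets us change the entrances one at a time, and the claim follows. Let $B\in\mathcal R$. For $\kappa'\in K_v$, $x,y\in D_{v,B}$ and a neighbor $z\notin D_{v,B}$, equations (5), (3) and (7) give

$$p_v(z\mid\kappa'+[x,y])=p_v(z\mid\kappa'+[x])=p_v(z\mid\kappa')\,\frac{p_v(D_{v,B}\mid\kappa'+[z])}{p_v(D_{v,B}\mid\kappa')}.$$

The right side does not involve $x$ or $y$. So exits and entrances in $B$ can be changed one at a time without affecting the probability of any such $z$, or therefore that of $B$. This proves the claim.

The coordinates of a loop or a bridge are determined by its option count. Those of a cyclic block for which $\kappa$ is not active are zero, apart from the first entrance $\langle y\rangle$ when the block is $B_v$. Thus the option probabilities are functions of the option counts $r$ and of $y$. They do not depend on $y$ once $r$ charges an option in $B_v$.

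Let $\mu_{v,y}$ be the image of $\mu^{\langle y\rangle}$ (of $\mu^0$ if $v=v_0$) under summation of the coordinates within each option. The probability of option $\omega$ is then $M_{v,y}(r+\delta_\omega)/M_{v,y}(r)$. Together with (7), this proves (2).

It remains to check (1). Let $y\neq y'$ be in $D_{v,B_v}$. Among vectors $r$ charging an option in $B_v$, the ratio $M_{v,y}(r)/M_{v,y'}(r)$ is unchanged when $r$ is increased, so it is constant. Take a walk $\eta$ from $y$ to $y'$ in $B_v-v$, and a path which avoids $v$, visits all of $\eta$ and ends at $y$. Append the closed walks $yvy$ and $\eta\,(y'vy')\,\bar\eta$ in either order. The two resulting paths have the same counts, and the same first entrances except at $v$. By A2 and (2), the constant is $1$. □

**5. Applications.**

5.1. *Undirected counts and reversible chains.* The following postulate lies between P4 and A3.

A3′. When $X_n=v$, the law of $X_{n+1}$ given $Z_n$ depends only on $v$ and $(k_{vx}(Z_n))_{x\sim v}$.

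THEOREM 5.1. (a) *$P$ satisfies* A1, A2 *and* A3′ *if and only if it is a block walk in which $\mathcal R$ contains every cyclic block and each $P^B$ is an ERRW or a Markov chain with positive transition probabilities along the edges.*

(b) *$P$ satisfies* A1, P3 *and* A3 *if and only if it has this form and the Markov chains are reversible.*

PROOF. For these block walks the options are just the blocks. For a path ending at $v$, the option counts $r_B$ at $v$ satisfy

$$\sum_{x\in D_{v,B}}k_{vx}=2r_B+\mathbf 1_{\{B=B_v\}}.\tag{15}$$

If the path has visited $v$ and ends elsewhere, subtract $1$ on the right for the block leading toward the endpoint. The undirected counts determine the endpoint, and they determine $y_v$ when $r_{B_v}=0$. Sufficiency now follows from (2), since ERRW and reversible chains satisfy P3.

Conversely, either set of hypotheses gives

$$p_v(\cdot\mid\kappa+[x,y])=p_v(\cdot\mid\kappa+[y,x]).\tag{16}$$

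This is immediate under A3′, and under P3 it follows by reversing the last excursion. On a block carrying a winding mixture, (16) would give $\alpha_{\ell+L}=\alpha_{\ell-L}$ for all $\ell$, contrary to (14). So every cyclic block which is not free carries an ERRW.

If $B$ is free and $x,y\in D_{v,B}$, then (4) and (16) give $p_v(\cdot\mid\kappa+[x])=p_v(\cdot\mid\kappa+[y])$. By (3), the ratio $p_v(x\mid\kappa)/p_v(y\mid\kappa)$ is unchanged by adding any $[z]$. By (4), applied in the block of $z$, it is also unchanged by adding any $[z,z']$. So it is constant on $K_v$, and (7) holds with a Markov chain $P^B$. For blocks in $\mathcal R$, Section 4.4 used only (3), (5), (7) and property A2 of $P^B$. It therefore applies with all cyclic blocks placed in $\mathcal R$.

Finally, assume P3. After a path which has visited every vertex of a cycle and ends on it, go around the cycle in either direction. By (2), each Markov chain $P^B$ satisfies Kolmogorov's cycle criterion, so it is reversible. □

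COROLLARY 5.2. *Let $G$ be finite, 2-connected and without loops. Put a prior on the positive normalized edge weights of a reversible chain started at $v_0$. Suppose that the posterior mean of the transition probabilities out of the current state always depends only on the observed transitions into and out of that state. Then the prior is a point mass or one of the conjugate priors $\phi_{v_0,a}\,d\sigma$ of* [3].

PROOF. The law of the data satisfies A1, P3 and A3, so it is a reversible chain or an ERRW. This law determines the prior, since the empirical edge frequencies converge to the normalized weights. By Theorem 2.9 of [3], the ERRW with weights $a$ has mixing measure $\phi_{v_0,a}\,d\sigma$. □

5.2. *Johnson's postulate.* Call a vertex *exceptional* if it has exactly two neighbors and lies on no cycle.

THEOREM 5.3. *$P$ satisfies* A1, A2 *and* P4 *if and only if it starts at $v_0$ and its predictions have the following form. At an exceptional vertex, exits are predicted from the earlier exits by the rule of an exchangeable two-valued sequence in which every finite string has positive probability. At every other vertex $v$, at every visit,*

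$$P(X_{n+1}=x\mid Z_n)=\frac{a_{vx}+b_vk_{vx}}{\sum_{z\sim v}(a_{vz}+b_vk_{vz})}.\tag{17}$$

*The constants satisfy:*

(i) *$b_v\in\{0,1\}$, $\sum_xa_{vx}<\infty$ and $a_{vx}>0$, except that only $a_{vx}>-b_v$ is required when $B_v$ is the bridge $\{v,x\}$;*

(ii) *$b_v=b_w$ and $b_va_{vw}=b_wa_{wv}$ whenever $\{v,w\}$ lies on a cycle.*

PROOF. By (15), rule (17) chooses blocks independently or from a Pólya urn. So the stated rules define a block walk as in Theorem 5.1(a). They satisfy P4, because the number of visits to $v$ determines $\sum_zk_{vz}$.

Conversely, P4 implies A3′, so Theorem 5.1(a) applies. This settles the exceptional vertices and the vertices lying in only one block. Any other vertex $v$ has at least three neighbors, and we use Johnson's argument [9].

Fix an initial state $\kappa_0$. On the states $\kappa_0+\sum_zm_z[z]$, P4 gives $p_v(x\mid\cdot)=f_x(|m|,m_x)$, where $|m|=\sum_zm_z$. By (3),

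$$\frac{f_x(n+1,j)}{f_x(n,j)}=\frac{f_z(n+1,l)}{f_z(n,l)}\qquad\text{for }x\ne z,\ j+l\le n.$$

Taking $l=0$ shows that this ratio depends only on $n$. So $f_x(n,j)=g_x(j)/C_n$ for positive $g_x$ and $C_n$, with $\sum_xg_x(m_x)=C_{|m|}$. Then $g_x(j+1)-g_x(j)=C_{n+1}-C_n$ for all $n\ge j$. These differences thus equal a single constant, which is nonnegative because $g_x>0$. Rescale it to be $0$ or $2$. This gives (17) on the states considered.

If $v\neq v_0$, the mass of $B_v$ under $\mu^{\kappa_0}$ is a positive constant or has a beta law. In particular it is almost surely positive, so by Remark 2.2 all the $\mu_{v,y}$ coincide. By (15), rule (17) then gives the correct block probabilities at every state.

Within a cyclic block $B$, compare (17) with the rule of $P^B$ on the states considered, letting one $m_z$ tend to infinity. If $P^B$ is a Markov chain, then $b_v=0$ and the $a_{vx}$, $x\in D_{v,B}$, are proportional to its transition probabilities. If $P^B$ is an ERRW, then $b_v=1$ and the $a_{vx}$ are its weights. So (17) holds at all states, and (ii) follows. Condition (i) follows from A1. □

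The freedom across bridges is related to the modified edge-reinforced random walk of Rolles [8]; see Remark 4.4 of [3]. When there are no bridges, no vertex is exceptional and $b_v$ is constant. This gives the sharp form of Theorem 4.3 of [3].

COROLLARY 5.4. *Let $G$ have no bridge. Then $P$ satisfies* A1, A2 *and* P4 *if and only if it is an ERRW or a Markov chain with positive transition probabilities along the edges, started at $v_0$. Under* P3 *the chain is reversible.*

5.3. *Remarks on the hypotheses.* Positivity cannot be dropped from Theorem 2.3. On $\mathbb Z^2$, every second-order Markov chain which moves only north and east satisfies A2 and A3. Models with one-way transitions are not classified here.

Nor can the time $n$ be added to the information allowed in A3. On the triangle, $n$ and the state at the current vertex determine all six transition counts, so the enlarged postulate would hold for every prior.
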